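# An Isomorphism Dichotomy for Half-Squares and Powers of Minor-Closed Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of isomorphism testing on the half-squares of every minor-closed class of graphs. The problem is in polynomial time if the class omits some graph that can be made planar by deleting four vertices. Otherwise it is as hard as general graph isomorphism. The same dichotomy holds for induced subgraphs of squares with two in place of four, and for induced subgraphs of higher powers with one. The algorithm is not given a root of its input.

## 1 Introduction

The *half-square* of a bipartite graph with sides $V$ and $W$ is the graph on $V$ in which two vertices are adjacent if they have a common neighbour. Chen, Grigni and Papadimitriou [4] introduced half-squares and showed that those of planar bipartite graphs are exactly the map graphs. Other surfaces and other bipartite classes have been studied since [6, 19]. More generally, for a graph $B$ and a set $V\subseteq V(B)$, let $B^r[V]$ be the graph on $V$ in which two vertices are adjacent if their distance in $B$ is at most $r$. We call $B$ a *root* of this graph.

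If roots are taken from a proper minor-closed class, then isomorphism of roots is decidable in polynomial time [25]. This says little about the graphs they define. Roots are not unique, and they may be hard to find: Thorup's recognition algorithm for map graphs [27] has an exponent of about 120. Nor would a root settle the matter, since a map graph can have a symmetry that none of its planar roots has [4].

We classify all minor-closed classes $\mathcal C$ of roots. A graph is *$a$-apex* if it can be made planar by deleting at most $a$ vertices. We consider three settings, each with its own number $a$.

| Setting | Graphs | $a$ |
|---|---|---|
| (H) | half-squares of bipartite graphs in $\mathcal C$ | 4 |
| (S) | $B^2[V]$ with $B\in\mathcal C$ | 2 |
| (P) | $B^r[V]$ with $B\in\mathcal C$, for a fixed $r\ge3$ | 1 |

In each setting, isomorphism is decidable in polynomial time if $\mathcal C$ omits some $a$-apex graph, and it is isomorphism complete otherwise (Theorem 7.2). For example, half-squares of $K_8$-minor-free graphs are tractable, while those of $K_9$-minor-free graphs are complete. The tractable side includes all roots of bounded genus.

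These graphs may contain arbitrarily large cliques and have unbounded rank width. Thus the tests for excluded topological subgraphs [10] and for bounded rank width [13, 11] do not apply. The general bound is quasipolynomial [2], and recent preprints improve it to $n^{O(\log n)}$ and $n^{o(\log n)}$ [14, 28]. We know of no earlier classification for these classes.

The algorithm refines a vertex partition until any two classes are either completely joined or sparsely joined. It then deletes the complete joins and recurses on the components. The main task is to show that these components have bounded cut rank. If they did not, we would expect a large clique minor in the root. However, two paths of the root may cross at a place where all edges caused by the crossing have been deleted. We show that such a *hidden crossing* needs $a$ separate connections to vertices that cause complete joins. If an $a$-apex graph is excluded, hidden crossings are therefore confined to the vicinity of few faces, and there they do no harm. If all $a$-apex graphs are allowed, hidden crossings can be used to encode any graph.

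Several techniques come from earlier work. Refining with splits of bounded size, and lifting trees of colour classes to find minors, are due to Grohe, Neuen and Wiebking [12] and Neuen [23, 24]. Deleting complete joins is a form of the flips of Grohe and Neuen [11]. As in the test of Grohe and Schweitzer [13], our dynamic programme runs over a canonical family of sets of low cut rank, represents the outside of a set by adjacency types, and maintains a coset that need only contain the relevant maps.

Section 2 collects the background, and Section 3 introduces the partitions. Section 4 treats hidden crossings, and Section 5 proves the bound on the cut rank. The algorithm is in Section 6 and the hardness proof in Section 7.

## 2 Roots, Keys, and Excluded Minors

Until the end of Section 6 we make the following assumption.

**Assumption 2.1.** One of the settings (H), (S), (P) is fixed, with its numbers $a$ and $r$; in (H) and (S) we have $r=2$. The graph $F$ is $a$-apex, $B$ has no $F$-minor, and $G=B^r[V]$ has $n$ vertices. In setting (H), the graph $B$ is bipartite and $V$ is one of its sides.

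Constants depend only on $F$ and $r$ unless stated otherwise. For $x,y\in V$ we write $x\sim y$, and call $x$ and $y$ *adjacent*, if $\operatorname{dist}_B(x,y)\le r$. In particular, $x\sim x$.

Given a linear order on $V(B)$, a vertex $z$ is *weakly reachable* from $x$ if there is a path of length at most $r$ from $x$ to $z$ on which $z$ is least. As $B$ excludes a minor, the order can be chosen so that at most a constant number $c_0$ of vertices are weakly reachable from each vertex [15]. We fix such an order.

A *key* is a pair $(z,i)$ with $z\in V(B)$ and $0\le i\le r$. Its *centre* is $z$. For $x\in V$, let
$$A(x):=\{(z,i)\mid z\text{ is weakly reachable from }x,\ \operatorname{dist}(x,z)\le i\},$$
$$A^*(x):=\{(z,i)\mid z\text{ is weakly reachable from }x,\ \operatorname{dist}(x,z)\le r-i\}.$$
Both sets have size at most $s:=c_0(r+1)$. We say that $x$ *has* the keys in $A(x)$. Keys occur only in the analysis and are never computed.

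**Lemma 2.2.**
1. $x\sim y$ if and only if $A(x)\cap A^*(y)\neq\emptyset$.
2. Let $x_1,\dots,x_\ell,y_1,\dots,y_\ell\in V$ be such that $x_i\sim y_j$ exactly when $i\ne j$. Then $\ell\le4^s$.

*Proof.* A common key gives a walk of length at most $r$. Conversely, if $x\sim y$, let $z$ be the least vertex on a shortest path between them. Then $(z,\operatorname{dist}(x,z))$ is a common key.

For (2) we use the standard argument for set pairs (cf. [3]). Colour the keys red or blue uniformly at random. Call $x$ *red* if all of $A(x)$ is red, and call $y$ *blue* if all of $A^*(y)$ is blue. A red vertex is never adjacent to a blue one. If $x\not\sim y$, then $x$ is red and $y$ is blue with probability at least $4^{-s}$. The events "$x_i$ is red and $y_i$ is blue" are mutually exclusive. ∎

A *$c$-almost embedding* of a graph $\Gamma$ consists of a set of at most $c$ *apex vertices* and a representation of the rest of $\Gamma$ as $\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_p$, with $p\le c$, such that the following hold.

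- $\Gamma_0$ is embedded in a surface of Euler genus at most $c$.
- The *vortices* $\Gamma_1,\dots,\Gamma_p$ are mutually disjoint. Each meets $\Gamma_0$ in the vertices on the boundary of its own disc, whose interior avoids $\Gamma_0$.
- Each vortex has a path decomposition of width at most $c$ indexed by these boundary vertices in their order around the disc, and each bag contains its index.

An apex vertex is *major* if it has a neighbour in $\Gamma_0$ that lies in no vortex.

**Theorem 2.3 (Dvořák and Thomas [7]).** For every $a\ge1$ and every $a$-apex graph $F$ there is a $c$ such that every $F$-minor-free graph has a tree decomposition whose torsos have $c$-almost embeddings with at most $a-1$ major apex vertices.

We use two further facts.

**(M.1)** For fixed $g$ and $\rho$, a graph of Euler genus at most $g$ in which every vertex is within distance $\rho$ of a set of $k\ge1$ vertices has tree width $O(\sqrt k)$ [5, 8].

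**(M.2)** A graph of average degree $d\ge2$ has a clique minor of order $\Omega(d/\sqrt{\log d})$ [18, 26].

## 3 Polarised Partitions

A partition of $V$ is *equitable* if for all classes $X,Y$, not necessarily distinct, the size of $N_Y(x):=\{y\in Y\mid x\sim y\}$ is the same for all $x\in X$. We then write this size as $d(X,Y)|Y|$. Note that $d(X,Y)=d(Y,X)$. The pair $X,Y$ is *complete* if $d(X,Y)=1$. The partition is *$\varepsilon$-polarised* if it is equitable and every pair is complete or satisfies $d(X,Y)<\varepsilon$.

The *$\delta$-twin graph* of $(X,Y)$ has vertex set $X$. It joins $x$ and $x'$ if $|N_Y(x)\triangle N_Y(x')|\le\delta|Y|$. Graphs of this kind appear in [9]. The next lemma, which is in the spirit of stable regularity [21], shows that a dense incomplete pair can always be split canonically into few parts.

**Lemma 3.1.** For every $\varepsilon>0$ there are $\delta>0$ and $t$, depending only on $\varepsilon$ and $s$, with the following property. If $X,Y$ are classes of an equitable partition and $\varepsilon\le d(X,Y)<1$, then the $\delta$-twin graph of $(X,Y)$ has at least $2$ and at most $t$ components.

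*Proof.* Let $\delta:=\varepsilon16^{-s}/(2(2s)^s)$ and $d:=d(X,Y)$.

Call a key *popular* if it lies in $A^*(y)$ for at least $\delta|Y|/(2s)$ vertices $y\in Y$. There are at most $2s^2/\delta$ popular keys. Two vertices of $X$ that have the same popular keys are joined in the twin graph. Hence there are at most $t:=\lceil2^{2s^2/\delta}\rceil$ components.

For the lower bound, colour the keys as in Lemma 2.2. For some colouring, at least a $4^{-s}$ fraction of the non-adjacent pairs $(x,y)\in X\times Y$ have $x$ red and $y$ blue. By equitability, at least a $4^{-s}$ fraction of $X$ is then red, and at least a $4^{-s}$ fraction of $Y$ is blue. So $1-d\ge16^{-s}$.

The average size of $N_Y(x)\setminus N_Y(x')$ over $x,x'\in X$ is $d(1-d)|Y|$. Thus we can choose $x,x'$ such that $S_0:=N_Y(x)\setminus N_Y(x')$ has size at least $\varepsilon16^{-s}|Y|$.

Suppose that the twin graph has a path from $x$ to $x'$. For $j\le s+1$ we construct $S_j\subseteq S_0$ with $|S_j|\ge|S_0|/(2s)^j$, together with $j$ keys that lie in $A^*(y)$ for all $y\in S_j$. Let $S_j$ be given, with $j\le s$, so that $|S_j|\ge2\delta|Y|$. Let $x''$ be the first vertex on the path that is not adjacent to all of $S_j$. Its predecessor is adjacent to all of $S_j$, so $x''$ is adjacent to at least half of $S_j$. Hence some key of $x''$ lies in $A^*(y)$ for at least $|S_j|/(2s)$ vertices $y\in S_j$. These vertices form $S_{j+1}$. The key is new, since otherwise $x''$ would be adjacent to all of $S_j$.

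Now any $y\in S_{s+1}$ has $|A^*(y)|>s$, a contradiction. ∎

For the rest of this section and in Sections 4 and 5, we fix an $\varepsilon$-polarised partition of $V$, where $\varepsilon\le1/s$.

The *type* of a class $X$ is the set $H(X)$ of vertices adjacent to all of $X$. It is the union of the classes that are complete to $X$. A vertex that is adjacent to at least $\varepsilon|X|$ vertices of $X$ lies in $H(X)$.

The *quotient* $Q$ is the graph whose nodes are the classes, with an edge between distinct classes $X,Y$ whenever $0<d(X,Y)<1$. Both ends of an edge of $Q$ have size greater than $1/\varepsilon$.

A key is *frequent* in $X$ if at least $\varepsilon|X|$ vertices of $X$ have it. A set $\mathcal K$ of keys *explains* $X$ if for every $w\in H(X)$ some key in $\mathcal K\cap A^*(w)$ is frequent in $X$.

**Lemma 3.2.**
1. Every class is explained by a set of at most $s^2$ keys.
2. The classes explained by $\mathcal K$ have at most $2^{|\mathcal K|}$ different types.
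3. If $\mathcal K$ does not explain $X$, there is a set $\Pi$ of at most $s$ keys, disjoint from $\mathcal K$, such that all but at most $s\varepsilon|X|$ vertices of $X$ have a key in $\Pi$.

*Proof.* If $w\in H(X)$, then every vertex of $X$ has a key in $A^*(w)$. So at least $|X|/s$ vertices of $X$ share one such key. At most $s^2$ keys are shared that widely, which proves (1).

If $A^*(w)$ contains a key frequent in $X$, then $w\in H(X)$. Thus the type of an explained class is determined by the keys of $\mathcal K$ that are frequent in it. This proves (2).

For (3), take $w\in H(X)$ such that no key in $\mathcal K\cap A^*(w)$ is frequent in $X$, and let $\Pi:=A^*(w)\setminus\mathcal K$. ∎

## 4 Hidden Crossings

Let $K\subseteq V(B)$. A vertex $v$ of $B$ is *$K$-crossable* if, for every set $Z\subseteq V(B)\setminus\{v\}$ with $|Z|<a$, the graph $B-Z$ has a path of length at most $2r$ from $v$ to $K$. To *multiply* a vertex is to replace it by mutually adjacent twins.

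The first lemma shows that multiplying crossable vertices creates only small clique minors. It is essential that the bound is sublinear in $|K|$. A bound of this form for graphs with many vortices is due to Joret and Wood [17].

**Lemma 4.1.** Let $\mu$ be fixed. Let $B^*$ be obtained from $B$ by multiplying some $K$-crossable vertices, each into at most $\mu$ twins. Then every clique minor of $B^*$ has order $O(\sqrt{|K|+1})$.

*Proof.* Take the decomposition of Theorem 2.3, and replace each vertex in each bag by its twins. A clique minor of $B^*$ is a minor of a torso of the new decomposition. This torso $\Gamma^*$ arises from a torso $\Gamma$ of $B$ by the same multiplication.

Define $K'\subseteq V(\Gamma)$ as follows. For each $z\in K$, include $z$ if it lies in $\Gamma$. Otherwise include the adhesion set that leads from $\Gamma$ towards $z$. Adhesion sets are cliques of $\Gamma$ and so have bounded size. Hence $|K'|=O(|K|)$.

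Let $Y$ consist of all vortex vertices and all vertices of $\Gamma_0$ that are within distance $2r$, in $\Gamma_0$, of $K'$ or of a vortex vertex.

*Claim.* Every $K$-crossable vertex $v$ of $\Gamma_0$ lies in $Y$.

*Proof.* We may assume that $v$ lies in no vortex. There is a path of length at most $2r$ from $v$ to $K$ that avoids the major apex vertices. Replacing its excursions outside the bag by edges of the torso, we obtain a walk of length at most $2r$ in $\Gamma$ from $v$ to $K'$ that still avoids them. This walk cannot leave $\Gamma_0$ before it has met a vortex vertex. ⌟

Consider the branch sets of a clique minor of $\Gamma^*$. Boundedly many contain a twin of an apex vertex. Among the others, those that contain no twin of a vertex of $Y$ form a clique minor of $\Gamma_0$, by the claim. So their number is bounded as well. We discard both kinds.

In each remaining branch set, remove the twins of the vertices of $Y$. The components of what is left are mutually disjoint connected subgraphs of $\Gamma_0-Y$, and each has a neighbour in $Y$. Contract each of them to a vertex, and delete all other vertices of $\Gamma_0-Y$. In the disc of each vortex, add a cycle through the boundary vertices and a new vertex adjacent to all of them.

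The resulting embedded graph has bounded genus. All its vertices are within distance $2r+2$ of a set of $O(|K|+1)$ vertices. By (M.1) it has a tree decomposition of width $O(\sqrt{|K|+1})$. Replace each boundary vertex by its vortex bag, and then each vertex by its twins. This increases the width by a constant factor and gives a tree decomposition of a graph that contains the remaining clique minor. ∎

For each edge $e=XX'$ of $Q$ and each adjacent pair $(x,x')\in X\times X'$, we fix a shortest path from $x$ to $x'$ in $B$. We call these paths the *routes* of $e$, and write $V_e$ for the set of all their vertices. Two edges of $Q$ are *remote* if they have no common end and no edge of $Q$ joins an end of one to an end of the other. In this case, if vertices in ends of the two different edges are adjacent, then their classes form a complete pair.

Let $\mu:=(r+1)4^s$.

**Lemma 4.2.** Let $v\in V(B)$.
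1. A uniformly random route of an edge $e$ contains $v$ with probability at most $(r+1)\sqrt\varepsilon$.
2. There are at most $\mu$ mutually remote edges $e$ with $v\in V_e$.
3. Let $v\in V_e\cap V_f$ for remote edges $e,f$. Let $\mathcal K$ explain their four ends, and let $K$ be the set of centres of $\mathcal K$. Then $v$ is $K$-crossable.

*Proof.* (1) Let $e=XX'$, and let $p$ be the probability in question. For some $i$, the vertex $v$ is at distance $i$ from the first end of the route with probability at least $p/(r+1)$. Both ends of a random route are uniformly distributed. So at least a $p/(r+1)$ fraction of $X$ is within distance $i$ of $v$, and at least such a fraction of $X'$ is within distance $r-i$. Hence $(p/(r+1))^2\le d(X,X')<\varepsilon$.

(2) Suppose there are more, and choose a route through $v$ for each. On more than $4^s$ of these routes, say from $x_i\in X_i$ to $x_i'\in X_i'$, the vertex $v$ has the same distance from the first end. Then $x_i\sim x'_j$ for all $i,j$. So $X_i,X'_j$ is a complete pair whenever $i\neq j$. Choosing a non-adjacent pair in each $X_i\times X'_i$, we contradict Lemma 2.2(2).

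(3) Let $e=XX'$ and $f=YY'$. Take routes through $v$ from $x\in X$ to $x'\in X'$ and from $y\in Y$ to $y'\in Y'$.

*Setting (P).* We may assume that $x$ and $y$ are within distance $r/2$ of $v$. Then $x\sim y$, and so $x\in H(Y)$. As $\mathcal K$ explains $Y$, the vertex $x$ is within distance $r$ of $K$. Thus $v$ is within distance $2r$ of $K$, which suffices because $a=1$.

Now let $r=2$, and let $W$ be one of the four classes. Call $z\in K$ a *hub* of $W$ if the key $(z,1)$ is frequent in $W$. No key $(z,0)$ is frequent in $W$, because $|W|>1/\varepsilon$. Since $\mathcal K$ explains $W$, we have:

> (∗) Every vertex of $H(W)$ lies in $K$ or is a neighbour in $B$ of a hub of $W$.

Every vertex of $V$ within distance $1$ of a hub of $W$ lies in $H(W)$. Hence:

> (∗∗) A hub of one end of $e$ has distance at least $2$ from all vertices of the other end. In particular, it is not a hub of the other end. The same holds for $f$.

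*Setting (S).* The vertex $v$ is an end of at most one of the two routes. So we may assume that it is the middle vertex between $x$ and $x'$. Let $q\ne v$ be any vertex. One of $y,y'$, say $y$, is different from $q$ and within distance $1$ of $v$. Then $y\in H(X)\cap H(X')$. By (∗) and (∗∗), either $y\in K$ or $y$ has two distinct neighbours in $K$. In both cases there is a path of length at most $2$ from $v$ to $K$ that avoids $q$.

*Setting (H).* Here $v$ is the middle vertex of both routes. Hence each of $X,X'$ is complete to each of $Y,Y'$. We may assume that $v\notin K$. We extend each of the edges $vx,vx',vy,vy'$ to a path to $K$. If its second end lies in $K$, we stop there. Otherwise we use (∗) to continue

- from $x$ to a hub $p$ of $Y$,
- from $x'$ to a hub $p'$ of $Y'$,
- from $y$ to a hub $q$ of $X'$,
- from $y'$ to a hub $q'$ of $X$.

These hubs lie outside $V$, and (∗∗) shows that they are distinct. It gives $p\ne p'$ and $q\ne q'$ directly. We have $p\ne q$ because $p$ has a neighbour in $X$, and $p'\ne q'$ because $p'$ has a neighbour in $X'$. We have $p\neq q'$ because $q'$ has a neighbour in $Y'$, and $p'\ne q$ because $q$ has a neighbour in $Y$. So the four paths meet only in $v$, and three other vertices cannot meet them all. ∎

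## 5 Bounding the Number of Types

Our goal is the following theorem, which we prove in Section 5.2.

**Theorem 5.1.** There are constants $\varepsilon>0$ and $\tau$ such that, for every $\varepsilon$-polarised partition of $V$, the classes in each component of $Q$ have at most $\tau$ different types.

### 5.1 Frames

Let $\lambda:=8\mu$ and $D:=2\lambda+6$. A *frame* with $m$ teeth is a subtree $T$ of $Q$ formed by a path $R$, the *spine*, and paths $P_1,\dots,P_m$, the *teeth*. The tooth $P_j$ starts at a node $R_j$ of $R$ and ends at a node $Y_j$, possibly with $Y_j=R_j$. Apart from their first nodes, the teeth are disjoint from $R$ and from each other. We require:

**(F.1)** Nodes of $T$ that are adjacent in $Q$ have distance at most $3$ in $T$.

**(F.2)** Either $R$ is a single node and every tooth has an edge, or the nodes $R_j$ have mutual distance at least $D$. We call the frame a *star* in the first case and a *comb* in the second.

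The frame is *$\beta$-rich* if it also satisfies:

**(F.3)** There are mutually disjoint sets $\Pi_1,\dots,\Pi_m$ of at most $s$ keys each, such that all but at most $s\varepsilon|Y_j|$ vertices of $Y_j$ have a key in $\Pi_j$.

**(F.4)** Some set of at most $\beta m$ keys explains all nodes of $T$.

**Lemma 5.2.** For every $\beta\ge1$ there are $m$ and $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$, there is no $\beta$-rich frame with $m$ teeth.

*Proof.* We take $m$ large in terms of $\beta$, and then $\varepsilon$ small in terms of $m$. Suppose that $T$ is such a frame. The distance between two edges of $T$ is the least distance in $T$ between their ends. Call two edges *far* if their distance exceeds $3$. By (F.1), far edges are remote.

*Step 1: Separating the crossings.* For $v\in V(B)$, consider the edges $e$ of $T$ with $v\in V_e$. Partition them into *clusters*, the classes of the transitive closure of the relation "not far". By Lemma 4.2(2), the vertex $v$ has at most $\mu$ clusters.

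*Claim 1.* Any two edges in a cluster have distance less than $\lambda$.

*Proof.* Suppose that $e$ and $f$ violate this. Follow a chain from $e$ to $f$ within the cluster. Each step changes the distance from $e$ by at most $4$. So for every $i=0,\dots,\mu$ the cluster contains an edge whose distance from $e$ lies in $[8i,8i+3]$. These $\mu+1$ edges are mutually far, contrary to Lemma 4.2(2). ⌟

Let $B^*$ be obtained by multiplying every vertex that has at least two clusters, with one twin for each cluster. By (F.4) and Lemmas 4.2(3) and 4.1,

$$\text{every clique minor of }B^*\text{ has order }O(\sqrt{\beta m}).\tag{5.1}$$

We now regard each route of an edge $e$ of $T$ as a path in $B^*$, using at each multiplied vertex the twin whose cluster contains $e$.

A *lift* chooses one vertex from each node of $T$, such that the vertices chosen for the ends of each edge are adjacent. It determines a route for every edge. Two edges with a common end are not far, so their routes still share an end in $B^*$. A lift is *good* if, for every $j$, its vertex in $Y_j$ has a key in $\Pi_j$.

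We generate a random lift by choosing a uniform vertex in one node and extending along $T$ by uniform adjacent vertices. By equitability, every chosen vertex and every route is uniformly distributed. The lift is good with probability at least $1-ms\varepsilon$.

*Step 2: Disjoint strands.*

*Claim 2.* There are mutually disjoint connected sets $S_1,\dots,S_m\subseteq V(B^*)$, sets $E_1,\dots,E_m$ of edges of $T$, and walks $W_{ij}$ in $B^*$ for $i,j\in[m]$, with the following properties.

1. Every vertex of $S_i$ lies on a route of an edge at distance at most $1$ from $R$.
2. Edges from different sets $E_j$ are far. The set $E_j$ consists of edges of $P_j$ and of edges of $R$ within distance $\lambda$ of $R_j$.
3. The walk $W_{ij}$ leads from $S_i$ to a vertex of $Y_j$ that has a key in $\Pi_j$. It follows the routes, in one lift, of the edges of a path within $E_j$.

*Proof.* *Case 1: $T$ is a star.* Take $m$ independent random lifts. Let $S_i$ be the union of the routes, in the $i$th lift, of the first two edges of every tooth (or of its only edge). Let $E_j$ be the set of the remaining edges of $P_j$, and let $W_{ij}$ follow them in the $i$th lift.

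By Lemma 4.2(1), two given sets $S_i$ meet with probability at most $4m^2(r+1)^2\sqrt\varepsilon$. So for small $\varepsilon$, with positive probability all the lifts are good and the sets are mutually disjoint.

*Case 2: $T$ is a comb.* Let $N\subseteq B^*$ be the union of the routes of the spine edges in all good lifts. Let $I$ and $I'$ be the sets of vertices that good lifts choose in the first and the last node of $R$.

A cluster contains at most $\lambda+1$ spine edges. So a given vertex of $B^*$ lies on a spine route of a random lift with probability at most $(\lambda+1)(r+1)\sqrt\varepsilon$. A set that separates $I$ from $I'$ in $N$ meets the spine routes of every good lift. For small $\varepsilon$, such a set therefore has at least $m$ vertices. By Menger's theorem, $N$ contains $m$ disjoint paths $S_1,\dots,S_m$ from $I$ to $I'$.

Label each edge of $S_i$ with a spine edge on whose route it lies in some good lift. Label the two ends of $S_i$ with the first and the last spine edge. Consecutive labels lie in a cluster of a common vertex, so they have distance less than $\lambda$. Hence for every $j$, some vertex of $S_i$ lies, in some good lift, on the route of a spine edge within distance $\lambda$ of $R_j$. Let $W_{ij}$ follow this lift from that vertex to $Y_j$.

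Let $E_j$ consist of the edges of $P_j$ and all spine edges within distance $\lambda$ of $R_j$. Edges from different sets $E_j$ are far by the choice of $D$. ⌟

*Step 3: A dense minor.* For every $j$, choose a key in $\Pi_j$ that the last vertex of $W_{ij}$ has for at least $m/s$ indices $i$. Let $z_j$ be its centre, and keep only these pairs $(i,j)$. Extend each of their walks by a *tail*, a path witnessing that $z_j$ is weakly reachable, ending at a fixed twin $z_j^*$ of $z_j$. Discard also the pairs with $z_j^*\in S_i$. At least $m^2/s-m$ pairs remain.

The vertex $z_j$ is weakly reachable from every vertex on such a tail. Moreover, a given vertex equals $z_j$ for at most $r+1$ indices $j$, since the sets $\Pi_j$ are disjoint. So a vertex of $B^*$ lies on tails for at most $s$ indices $j$. By Claim 2(2) and Lemma 4.2(2), it lies on the other parts of the walks for at most $\mu$ indices $j$.

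Call a vertex of $W_{ij}$ *exposed* if it lies on the tail, or on the route of an edge within distance $\lambda+1$ of $R$. The number of exposed vertices on a walk is at most a constant $\rho$.

By Claim 1, the cluster belonging to an unexposed vertex of $W_{ij}$ contains only edges of $P_j$ at distance more than $1$ from $R$. Such a vertex therefore lies in none of the sets $S_{i'}$. It is also not an unexposed vertex of a walk $W_{i'j'}$ with $j'\ne j$.

Select each index $i$ and each index $j$ independently with probability $1/2$. A pair $(i,j)$ *survives* if $i$ and $j$ are selected and no exposed vertex of $W_{ij}$ lies

- in a set $S_{i'}$ with $i'\ne i$ selected, or
- on a walk $W_{i'j'}$ with $j'\ne j$ selected.

This has probability at least $\gamma:=2^{-2-\rho(\mu+s+1)}$. Fix a selection for which at least $\gamma(m^2/s-m)$ pairs survive.

For each $j$, let $U_j$ be the union, over the surviving pairs $(i,j)$, of the part of $W_{ij}$ after its last vertex in $S_i$. If nonempty, $U_j$ is connected, since all these parts end at $z_j^*$. The sets $U_j$ are disjoint from each other and from the selected sets $S_i$, because any common vertex would be exposed on a surviving walk. For every surviving pair there is an edge between $S_i$ and $U_j$.

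Thus $B^*$ has a minor with at most $2m$ vertices and $\Omega(m^2)$ edges. By (M.2) it has a clique minor of order $\Omega(m/\sqrt{\log m})$. For large $m$ this contradicts (5.1). ∎

### 5.2 Proof of Theorem 5.1

The following lemma is a variant of known Ramsey theorems for connected graphs with many marked vertices (see [1]).

**Lemma 5.3.** For every $N$ there is an $N'$ with the following property. If at least $N'$ nodes in one component of $Q$ are marked, then there is a frame with $N$ teeth that end in distinct marked nodes. Its spine, and every tooth without its first node, is an induced path of $Q$ or is empty.

*Proof.* Let $Q'$ be a minimal connected induced subgraph containing the marked nodes, and let $o$ be a marked node. For a node $u$, let $Q_u$ be the set of nodes $v$ such that every path from $o$ to $v$ in $Q'$ contains $u$. We use four properties of these sets.

- $Q_u$ is connected.
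- Every edge of $Q'$ that leaves $Q_u$ does so at $u$.
- $Q_u$ and $Q_{u'}$ are disjoint unless $u\in Q_{u'}$ or $u'\in Q_u$.
- $Q_u$ contains a marked node, since otherwise it could be deleted from $Q'$.

Let $P(u)$ be a shortest path in $Q_u$ from $u$ to a marked node.

Suppose first that some node $v$ has more than $N$ neighbours in $Q'$. At most one of them, $u$, has $v\in Q_u$. For the other neighbours $u$, the sets $Q_u$ are mutually disjoint, because $u$ is the only node of $Q_u$ adjacent to $v$. So $v$ and $N$ of the paths $P(u)$ form a star. The only further edges of $Q$ among its nodes join neighbours of $v$, so (F.1) holds.

Otherwise, a breadth-first search tree of $Q'$ rooted at $o$ has maximum degree at most $N$. If $N'$ is large, this tree has a root path $R$ containing $DN$ nodes that are marked or have a neighbour outside $R$. Choose $N$ of them, $R_1,\dots,R_N$, at mutual distance at least $D$.

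If $R_j$ is marked, it is a tooth by itself. If not, choose a neighbour $u_j\notin R$, and let the tooth be $R_j$ followed by $P(u_j)$. The set $Q_{u_j}$ avoids $R$. As $R$ is a shortest path in $Q'$, the nodes $u_j$ are distinct and mutually non-adjacent, and the neighbours of $u_j$ on $R$ are within distance $2$ of $R_j$. The sets $Q_{u_j}$ are mutually disjoint because each $u_j$ has a neighbour on $R$. So we obtain a comb that satisfies (F.1). ∎

*Proof of Theorem 5.1.* We apply Lemma 5.2 twice, and take $\varepsilon\le1/s$ small enough for both applications. Let $m_1$ be the number it provides for $\beta_1:=D(s+s^2)$, and let $c_1:=\beta_1m_1$.

*Claim.* The nodes of any induced path of $Q$ are all explained by a set of at most $c_1$ keys.

*Proof.* Traverse the path, starting with $\mathcal K:=\emptyset$. Whenever the current node is not explained by $\mathcal K$, call it *new* and take a set $\Pi$ as in Lemma 3.2(3). Add to $\mathcal K$ the set $\Pi$ and at most $s^2$ keys that explain the node.

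Suppose that $Dm_1$ new nodes occur. Take the part of the path traversed up to that moment as a spine, and take every $D$th new node as a tooth without edges. This is a $\beta_1$-rich comb with $m_1$ teeth, which is impossible. So fewer new nodes occur, and $|\mathcal K|\le c_1$ at the end. ⌟

Let $m_2$ be the number that Lemma 5.2 provides for $\beta_2:=2c_1+s$. Let $N:=2^{\beta_2m_2}+1$, and let $\tau:=N'$ be as in Lemma 5.3. Suppose that some component has more than $\tau$ types. Mark one of its classes of each type, and take the frame given by Lemma 5.3.

Start with a set $\mathcal K$ of at most $c_1$ keys that explains the spine, and repeat the following step $m_2$ times. Select a tooth whose last node is not explained by $\mathcal K$, and take a set $\Pi$ for this node as in Lemma 3.2(3). Add to $\mathcal K$ the set $\Pi$ and at most $c_1$ keys that explain the tooth.

Throughout we have $|\mathcal K|\le\beta_2m_2$. So by Lemma 3.2(2) there is always a tooth to select. The spine and the selected teeth form a $\beta_2$-rich frame with $m_2$ teeth, a contradiction. ∎

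## 6 Computing Isomorphisms

We fix $\varepsilon$ and $\tau$ as in Theorem 5.1, and $\delta$ and $t$ as in Lemma 3.1.

Let $\mathfrak G_t$ be the class of finite groups whose composition factors are isomorphic to subgroups of the symmetric group of degree $t$. This class is closed under subgroups, quotients and extensions. A *coset* is a set of bijections that is empty or consists of one bijection composed with all members of a permutation group. It is represented by that bijection and generators of the group.

**Theorem 6.1 (Miller [22], building on Luks [20]; see also [23]).** For fixed $t$ there is a polynomial time algorithm for the following task. It is given two hypergraphs and a coset of bijections between their vertex sets, whose group is in $\mathfrak G_t$. It computes the subcoset consisting of the isomorphisms.

### 6.1 Pieces

Let $C\subseteq V$. The *ports* of $C$ are the classes of vertices of $C$ that have the same neighbours outside $C$.

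For $x\in C$, let $\mathcal P_0$ be the partition of $C$ into ports, with $x$ split off as a singleton. Given $\mathcal P_i$, we define the following *features* for all $X,Y\in\mathcal P_i$.

- For $0\le j\le n$, the feature $(X,Y,j)$ is the set of $y\in X$ with $|N_Y(y)|=j$.
- There are $t$ further features, the *slots* of $(X,Y)$. If the $\delta$-twin graph of $(X,Y)$ has at most $t$ components, the slots are these components in any order, padded with empty sets. Otherwise all slots are empty.

Features are distinguished by their names, even if they are equal as sets. The *signature* of a vertex is the set of features that contain it. The classes of $\mathcal P_{i+1}$ are the sets of vertices with equal signatures.

The partition $\mathcal P:=\mathcal P_n$ is stable under this refinement. Extend it to $V$ by singletons. The extension is equitable, because $\mathcal P$ is stable and refines the ports. It is $\varepsilon$-polarised by Lemma 3.1.

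Delete from $G[C]$ all edges whose classes form a complete pair. We call the components of the resulting graph the *fragments* of $(C,x)$. Each fragment $C'$ lies in the union of the classes of one component of $Q$. By equitability it meets every class of this component. For a vertex $y\in C'$ in a class $X$,

$$\text{the neighbours of }y\text{ outside }C'\text{ are exactly the vertices of }H(X)\setminus C'.\tag{6.1}$$

Hence $C'$ has at most $\tau$ ports. The set $\{x\}$ is a fragment, so all fragments are proper subsets of $C$ if $|C|>1$.

The *pieces* of $G$ form the least family that contains $V$ and, with each $C$, contains all fragments of $(C,x)$ for all $x\in C$.

**Lemma 6.2.** The graph $G$ has $n^{O(1)}$ pieces, and they can be listed in polynomial time.

*Proof.* Every type $H(X)$ is the set of vertices adjacent to all of some $X_0\subseteq X$ with $|X_0|\le4^s$. Indeed, an inclusionwise minimal set $X_0$ of this kind gives a configuration as in Lemma 2.2(2). So over all polarised partitions only $n^{O(1)}$ sets occur as types.

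Consider a fragment $C'$, and let $H_1,\dots,H_q$, with $q\le\tau$, be the types in its component of $Q$. For $i\ne j$, choose a class $W_{ij}\subseteq H_i\triangle H_j$. A vertex of a class $X$ lies in $H(W_{ij})$ exactly when $W_{ij}\subseteq H(X)$. Hence the type of the class of a vertex $y\in C'$ can be read off, by a table of bounded size, from the sets $H(W_{ij})$ that contain $y$.

The set $C'$ is obtained from any one of its vertices by repeatedly adding, for a vertex $y$ of type $H_i$, all neighbours of $y$ outside $H_i$. So $C'$ is determined by one vertex, at most $\tau+\tau^2$ types, and a table of bounded size. This bounds the number of pieces. They can be listed by following their definition. ∎

### 6.2 The Dynamic Programme

An *ordered piece* is a piece with a linear order on its ports. Two ordered pieces, possibly from different graphs, are *isomorphic* if some isomorphism between the induced subgraphs maps the $i$th port to the $i$th port for every $i$.

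**Lemma 6.3.** There is a polynomial time algorithm that decides whether two ordered pieces $C,C'$ of the same size are isomorphic, given the isomorphism relation on all smaller ordered pieces.

*Proof.* We may assume that $|C|>1$ and that corresponding ports have equal sizes. Fix $x\in C$, and try every $x'$ in the corresponding port of $C'$. Call an isomorphism of the ordered pieces *relevant* if it maps $x$ to $x'$. Let $\mathcal P_i$ and $\mathcal P_i'$ be the partitions for $(C,x)$ and $(C',x')$.

*Step 1: A coset on the classes.* We compute cosets $\Lambda_i$ of bijections from $\mathcal P_i$ to $\mathcal P'_i$ such that:

1. $\Lambda_i$ contains the bijection induced by each relevant isomorphism;
2. every member of $\Lambda_i$ maps the classes inside a port to classes inside the corresponding port;
3. $\Lambda_i$ is empty or its group is in $\mathfrak G_t$.

The coset $\Lambda_0$ consists of the obvious bijection. Given $\Lambda_i$, consider all bijections between the features that, for some $\theta\in\Lambda_i$, map each $(X,Y,j)$ to $(\theta(X),\theta(Y),j)$, and map the slots of each $(X,Y)$ in any way onto those of $(\theta(X),\theta(Y))$. They form a coset. Its group is an extension of a product of symmetric groups of degree $t$ by the group of $\Lambda_i$, so it is in $\mathfrak G_t$.

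The signatures form a hypergraph on the features. By Theorem 6.1 we compute the subcoset that maps the signatures of $C$ onto those of $C'$. We let $\Lambda_{i+1}$ be its action on the signatures. A signature determines the old class of its vertices, so (1)–(3) are preserved. Let $\Lambda:=\Lambda_n$.

*Step 2: Encoding the fragments.* Let $\mathcal Q$ be a component of the quotient whose classes lie in $C$. By (6.1), the ports of a fragment in $\mathcal Q$ induce a partition of the classes of $\mathcal Q$. We call its parts *bundles*.

This partition does not depend on the fragment. Indeed, if $\mathcal Q$ has at least two fragments, then every class has a vertex outside any given fragment. In that case two classes are in the same bundle exactly when they have the same type.

We define a relational structure on $\mathcal P$. It has binary relations for "complete", "in the same component of the quotient" and "in the same bundle". For each $\mathcal Q$, it also contains every tuple that lists one class from each bundle of $\mathcal Q$. Such a tuple orders the ports of each fragment in $\mathcal Q$. We colour the tuple with the multiset of isomorphism classes of the resulting ordered pieces. We define the same structure on $\mathcal P'$.

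The arity is at most $\max\{2,\tau\}$. So we can apply Theorem 6.1 to the action on tuples and decide whether some $\theta\in\Lambda$ is an isomorphism of the two structures. We accept if this is the case for some $x'$.

*Step 3: Correctness.* A relevant isomorphism maps fragments to fragments and preserves their ports. So it induces such a $\theta$.

Conversely, let $\theta$ be given. Choose one tuple for each $\mathcal Q$. Since $\theta$ preserves its colour, we can match the fragments in $\mathcal Q$ with those in $\theta(\mathcal Q)$, by isomorphisms that map the port of each bundle to the port of its image under $\theta$. Let $\varphi\colon C\to C'$ be the union of all these isomorphisms.

For $y\in X\in\mathcal P$, the port of the fragment that contains $\varphi(y)$ also contains a vertex $y^*\in\theta(X)$. In particular, $\varphi(y)$ and $y^*$ have the same neighbours outside $C'$. So $\varphi$ respects the ports of $C$, by (2).

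If $y\in X$ and $z\in Y$ lie in different fragments, then
$$y\sim z\iff X,Y\text{ is complete}\iff\theta(X),\theta(Y)\text{ is complete}\iff y^*\sim z^*\iff\varphi(y)\sim\varphi(z).$$
Thus $\varphi$ is an isomorphism of ordered pieces. ∎

**Theorem 6.4.** In each of the three settings and for every $a$-apex graph $F$, isomorphism of graphs that have an $F$-minor-free root is decidable in polynomial time. The roots need not be given.

*Proof.* List the pieces of both graphs by Lemma 6.2. Each has at most $\tau$ ports, so there are polynomially many ordered pieces. Apply Lemma 6.3 to all pairs of them in order of increasing size. The two full vertex sets are pieces with a single port, and they are isomorphic exactly when the graphs are. ∎

## 7 The Hard Cases

**Theorem 7.1.** In each of the three settings, graph isomorphism reduces in polynomial time to isomorphism of graphs that have an $a$-apex root.

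*Proof.* By adding universal vertices, we may assume that the input graphs have minimum degree at least $3$. We may also assume that they have the same number $M\ge6$ of edges.

For an input graph $J$, let $J^\circ$ be obtained by replacing every edge with a path. The inner vertices of this path are coloured by $M$ copies of the block $0120340$, followed by the reverse of this sequence. The vertices of $J$ get colour $0$. Let $G(J)$ be the uncoloured graph obtained from $J^\circ$ by adding all edges between the following pairs of colours.

| Setting | Pairs of colours |
|---|---|
| (H) | 11, 22, 33, 44, 13, 14, 23, 24 |
| (S) | 11, 33, 44, 13, 14 |
| (P) | 11, 13, 14 |

*Claim 1.* $J\cong J'$ if and only if $G(J)\cong G(J')$.

*Proof.* The colour sequence is a palindrome, so the forward implication holds. For the converse we recover $J$ from $G(J)$.

Each nonzero colour occurs $2M^2$ times. The vertices of degree greater than $M$ are exactly those whose colour occurs in the row of the table. Call two of them equivalent if their closed neighbourhoods differ in at most six vertices. The equivalence classes are the colour classes, except that colours $3$ and $4$ merge in setting (P).

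Delete the edges within equivalence classes that are cliques and between classes that are completely joined. No edge of $J^\circ$ joins a listed pair of colours, so the result is $J^\circ$. Suppressing the vertices of degree two gives $J$. ⌟

*Claim 2.* $G(J)$ has an $a$-apex root.

*Proof.* Draw $J$ with straight edges in general position, so that every edge is crossed fewer than $M$ times. Let $V:=V(J^\circ)$, and replace every edge of $J^\circ$ by a path of length $r$. We place the new vertices along the drawing so that the $i$th crossing of an edge of $J$ falls in its $i$th block. Each crossing is then removed by identifying two vertices, as follows.

*Setting (H).* Identify the middle vertex between colours $1$ and $2$ on one edge with the middle vertex between colours $3$ and $4$ on the other. Add four apex vertices, one for each of the pairs $13,14,23,24$, each adjacent to all vertices of its two colours. The root is bipartite with $V$ as one side. The apex vertices produce exactly the listed pairs, and each crossing produces only adjacencies among them.

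*Settings (S) and (P).* On one edge, take the vertex at distance $\lfloor r/2\rfloor$ from colour $3$ on the path to colour $4$. Identify it with the vertex of colour $1$ on the other edge. This creates only adjacencies of the kinds $13$ and $14$.

In setting (S), add one apex vertex adjacent to colours $1$ and $3$, and one adjacent to colours $1$ and $4$. They produce exactly the listed pairs.

In setting (P), add one apex vertex adjacent to colour $1$. Join it by a new path of length $r-1$ to each vertex of colour $3$ or $4$. The distance from the apex vertex to each vertex of colour $3$ or $4$ is then greater than $r/2$ and at most $r-1$. Its distance to each vertex of colour $0$ or $2$ is greater than $r$. So paths through it produce exactly the pairs $11$, $13$ and $14$.

In all three settings, deleting the apex vertices leaves a planar graph. ⌟

The two claims prove the theorem. ∎

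**Theorem 7.2 (Dichotomy Theorem).** Let $\mathcal C$ be a minor-closed class of graphs, and consider one of the settings (H), (S), (P), with $a=4,2,1$ respectively. If $\mathcal C$ omits some $a$-apex graph, then isomorphism of the graphs with a root in $\mathcal C$ is decidable in polynomial time. Otherwise this problem is isomorphism complete.

*Proof.* If $\mathcal C$ omits the $a$-apex graph $F$, then all its members are $F$-minor-free, and Theorem 6.4 applies. Otherwise Theorem 7.1 applies. ∎

The graph $K_{a+4}$ is $a$-apex, and $a$-apex graphs have no $K_{a+5}$-minor. So for $K_h$-minor-free roots, the problem is tractable for $h\le a+4$ and isomorphism complete for larger $h$.

## 8 Conclusions

For half-squares and for induced subgraphs of powers, the complexity of isomorphism is decided by the least number of vertices whose deletion makes some excluded graph planar. The degree of our polynomial is very large, since it depends on the constants in Theorem 2.3 and on the Ramsey argument of Lemma 5.3. We do not know whether the problem is fixed-parameter tractable in $|V(F)|$ and $r$.

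The algorithm applies in particular to full powers $B^r$. The hardness proof, however, omits the subdivision vertices of the root from $V$. For full powers these vertices are present and may reveal the crossings. The thresholds could then be larger, and it would be interesting to determine them.

Finally, we use group theory to keep track of the splits of bounded size. We leave open whether the Weisfeiler–Leman algorithm of some fixed dimension identifies all graphs on the tractable side of the dichotomy, as it does for the roots themselves [16].
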